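\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title{Covering classes and unions of direct summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, for an arbitrary module $M_R$, the class $\Add(M_R)$ is covering exactly when it is closed under direct limits. For three classes of uniserial modules, this is the main theorem of Facchini, Nazemian and P\v r\'\i hoda. Our argument uses neither uniseriality nor the structure of the endomorphism ring, and it takes place in ZFC. Hence it also removes the set-theoretic hypothesis under which \v Saroch obtained the equivalence for all modules.
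\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a right module over a ring $R$. The direct summands of direct sums of copies of $M$, together with their isomorphic copies, form a precovering class $\Add(M)$. By a classical theorem of Enochs, such a class is covering as soon as it is closed under direct limits. The converse, for an arbitrary covering class, is known as {\em Enochs' conjecture}. Zhang \cite{Z} has recently constructed a counterexample to the general conjecture, assuming that there are no measurable cardinals.

For the classes $\Add(M)$ there are several positive results. Angeleri H\"ugel \cite[Theorem~4.4]{A} treated direct sums of finitely presented modules. Facchini, Nazemian and P\v r\'\i hoda \cite{FNP} considered a uniserial module $U$. Write $I$ for the set of its non-injective endomorphisms and $K$ for the set of its non-surjective ones. They proved the conjecture for $\Add(U)$ when $U$ is finitely generated, when $U$ is artinian, and when $I\subset K$. Each case has its own argument, and the main tool is the study of minimal weakly generating sets of modules over $\End(U)$. Later, \v Saroch \cite[Theorem~2.2 and Corollary~2.3]{S} proved the conjecture for every class $\Add(M)$ under a hypothesis on non-reflecting stationary sets, and in ZFC when $M$ is a direct sum of $\aleph_n$-generated modules for a fixed $n<\omega$. He constructs almost free modules or tree modules and applies a theorem of Bazzoni, Positselski and \v S\v tov\'\i\v cek \cite{BPS} on precovers with locally split kernel. Another conditional proof is given in \cite{CP}. \v Saroch's ZFC result contains the finitely generated case of \cite{FNP}, but in the other two cases there is no bound on the number of generators. The case of an arbitrary $M$ in ZFC is left open in \cite{S}.

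Here we prove the conjecture for all classes $\Add(M)$ by one elementary argument. Let us describe it. The problem reduces to showing that the union $L$ of a continuous chain of direct summands of a module $P\in\Add(M)$ is a direct summand. We take a cover $p\colon C\to A$ of a product $A$ that contains many copies of each factor of the chain. Then we map $L$ to $C$ one factor at a time, always lifting into a copy that the part of $C$ used so far does not reach. The resulting map $d\colon L\to C$ is triangular, and therefore splits. Since $A$ is a product, $pd$ extends to $P$. The minimality of $p$ now forces $L$ to split in $P$.

The idea of testing on a large product goes back to Chase \cite{C}, and it is applied to covers in \cite[Section~5]{FNP}. The passage from direct limits to unions of direct summands is familiar from \cite{GG,AS,S}, and our choice of one copy of each factor resembles the choice of a branch in the tree module of \cite[Appendix~A]{S}. What is new is the recursive construction of $d$.

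The equivalence is proved in Sections~\ref{s2} and~\ref{s3}. The implication from covers to direct limits is proved from the definitions. For the opposite one we quote Enochs' theorem, as is done in \cite{FNP} and \cite{S}. The last two sections are complements. In Section~\ref{s4} we recover the additional assertion of \cite{FNP} that some uniserial module has no cover when $I\subset K$, and in Section~\ref{s5} we exhibit explicit modules without covers.

\smallskip

Rings have an identity, modules are right $R$-modules, and $\subset$ denotes proper inclusion.

\section{Preliminaries. Covers and split monomorphisms.}\label{s2}

Let $\mathcal C$ be a class of modules. A morphism $p\colon C\to A$ with $C\in\mathcal C$ is a {\em $\mathcal C$-precover} if every morphism from a module in $\mathcal C$ to $A$ factors through $p$. It is a {\em $\mathcal C$-cover} if, in addition, every $g\in\End(C)$ with $pg=p$ is an automorphism. The class is {\em (pre)covering} if every module has a $\mathcal C$-(pre)cover.

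Every morphism $M\to A$ factors through the evaluation map $M^{(\Hom(M,A))}\to A$, and this factorization property passes to direct sums and direct summands. So $\Add(M)$ is precovering, and the following theorem applies to it.

\begin{theorem}[Enochs \cite{E}; see {\cite[Theorem~5.31]{GT}}]\label{enochs}
A precovering class of modules that is closed under direct limits is covering.
\end{theorem}

The minimality of covers will be used only through the next standard observation.

\begin{lemma}\label{split}
Let $p\colon C\to A$ be a cover, and let $d,d'\colon L\to C$ be morphisms with $pd=pd'$. If $d$ is a split monomorphism, then so is $d'$.
\end{lemma}

\begin{proof}
Let $td=1_L$, and set $g:=1_C+(d'-d)t$. Then $pg=p$, so $g$ is an automorphism, and $d'=gd$.
\end{proof}

An ascending chain $(L_\alpha)_{\alpha\le\mu}$ of sets or modules is {\em continuous} if $L_\gamma=\bigcup_{\alpha<\gamma}L_\alpha$ for every limit ordinal $\gamma\le\mu$. The {\em support} of an element of $M^{(X)}$ is the finite set of indices at which it is non-zero. For $Y\subseteq X$, we regard $M^{(Y)}$ as a submodule of $M^{(X)}$.

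\section{Unions of direct summands and direct limits}\label{s3}

{\em In this section, $M$ is an arbitrary module.}

\begin{proposition}\label{chain}
Let $P\in\Add(M)$, let $\mu$ be a limit ordinal, and let $(L_\alpha)_{\alpha\le\mu}$ be a continuous chain of submodules of $P$ such that $L_0=0$ and $L_\alpha$ is a direct summand of $P$ for every $\alpha<\mu$. Let $\Lambda$ be a set of cardinality greater than $\kappa:=\max\{|M|,|P|,\aleph_0\}$. If
$$A:=\prod_{\alpha<\mu}(L_{\alpha+1}/L_\alpha)^{(\Lambda)}$$
has an $\Add(M)$-cover, then $L:=L_\mu$ is a direct summand of $P$.
\end{proposition}

\begin{proof}
For $\alpha<\mu$, write $L_{\alpha+1}=L_\alpha\oplus N_\alpha$. Since $L_{\alpha+1}$ is a direct summand of $P$, we have $N_\alpha\in\Add(M)$, and there is a morphism $\rho_\alpha\colon P\to N_\alpha$ that is the identity on $N_\alpha$ and zero on $L_\alpha$. By continuity, $L_\gamma=\bigoplus_{\alpha<\gamma}N_\alpha$ for all $\gamma\le\mu$. Identify $A$ with $\prod_{\alpha<\mu}N_\alpha^{(\Lambda)}$, whose coordinates are indexed by the pairs $(\alpha,i)\in\mu\times\Lambda$. Let $p\colon C\to A$ be a cover. We may assume that $C$ is a direct summand of some $M^{(X)}$, and we extend $p$ to a morphism $\bar p\colon M^{(X)}\to A$.

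\smallskip
{\em Step 1. Construction of a morphism $d\colon L\to C$.} We define indices $i_\alpha\in\Lambda$ and the restrictions $d|_{N_\alpha}$ by recursion on $\alpha<\mu$. At stage $\alpha$, the map $d$ is already defined on $L_\alpha$. Let $X_\alpha\subseteq X$ be the union of the supports of the elements of $d(L_\alpha)$. Then $|X_\alpha|\le\kappa$, so $\bar p(M^{(X_\alpha)})$ has at most $\kappa$ elements. Each of them has a non-zero $(\alpha,i)$-coordinate for only finitely many $i$. As $|\Lambda|>\kappa$, we can choose $i_\alpha\in\Lambda$ such that the projection $\pi_\alpha\colon A\to N_\alpha$ onto the $(\alpha,i_\alpha)$-coordinate satisfies
\begin{equation}\label{fresh}
\pi_\alpha\bar p\,(M^{(X_\alpha)})=0.
\end{equation}
Let $q_\alpha\colon N_\alpha\to A$ be the morphism whose $(\beta,i_\beta)$-coordinate is $\rho_\beta|_{N_\alpha}$ for every $\beta\le\alpha$, and whose other coordinates are zero. Since $p$ is a precover, we can choose $d|_{N_\alpha}\colon N_\alpha\to C$ with $pd|_{N_\alpha}=q_\alpha$. This completes the recursion.

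\smallskip
{\em Step 2. The morphism $d$ is a split monomorphism.} The sets $X_\alpha$ form a continuous chain with $X_0=\emptyset$, so $X_\alpha$ is the disjoint union of the sets $Z_\beta:=X_{\beta+1}\setminus X_\beta$ with $\beta<\alpha$. Define $r\colon M^{(X)}\to L$ to be $\pi_\alpha\bar p$ on $M^{(Z_\alpha)}$ for each $\alpha<\mu$, and zero on the remaining copies of $M$. Then $r(M^{(X_\alpha)})\subseteq L_\alpha$.

Given $n\in N_\alpha$, write $d(n)=y+z$ with $y\in M^{(X_\alpha)}$ and $z\in M^{(Z_\alpha)}$. Then $r(y)\in L_\alpha$ and, by \eqref{fresh},
$$r(z)=\pi_\alpha\bar p(z)=\pi_\alpha\bar p(y+z)=\pi_\alpha q_\alpha(n)=n.$$
Hence $rd$ maps each $L_\alpha$ into itself and induces the identity on each $L_{\alpha+1}/L_\alpha$. By transfinite induction, $rd$ restricts to an automorphism of $L_\alpha$ for every $\alpha\le\mu$. Thus $(rd)^{-1}r|_C$ is a left inverse of $d$.

\smallskip
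{\em Step 3. Conclusion.} Let $q\colon P\to A$ be the morphism whose $(\beta,i_\beta)$-coordinate is $\rho_\beta$ for every $\beta<\mu$, and whose other coordinates are zero. For $\beta>\alpha$ we have $\rho_\beta(N_\alpha)=0$, so $q|_{N_\alpha}=q_\alpha$. Therefore $q|_L=pd$. Since $P\in\Add(M)$, there is $e\colon P\to C$ with $pe=q$. Then $pe|_L=pd$, and by Lemma~\ref{split} the map $e|_L$ has a left inverse $t$. The morphism $te\colon P\to L$ is the identity on $L$.
\end{proof}

The passage from chains to directed sets is the usual argument of Iwamura \cite{I}, which we include.

\begin{corollary}\label{directed}
Suppose that $\Add(M)$ is covering, and let $P\in\Add(M)$. If $\mathcal D$ is a set of direct summands of $P$ that is directed under inclusion, then $\bigcup\mathcal D$ is a direct summand of $P$.
\end{corollary}

\begin{proof}
We use induction on the cardinal $\mu:=|\mathcal D|$. If $\mu\le\aleph_0$, then $\mathcal D$ has a cofinal sequence $L_1\subseteq L_2\subseteq\cdots$, and Proposition~\ref{chain} applies. Otherwise, write $\mathcal D=\{\,D_\xi\mid\xi<\mu\,\}$ and fix a binary operation on $\mathcal D$ that assigns an upper bound to each pair. For $\alpha\le\mu$, let $\mathcal D_\alpha$ be the closure of $\{\,D_\xi\mid\xi<\alpha\,\}$ under this operation, and let $L_\alpha$ be the sum of its members. The $L_\alpha$ form a continuous chain from $0$ to $\bigcup\mathcal D$. For $0<\alpha<\mu$, the set $\mathcal D_\alpha$ is directed and $|\mathcal D_\alpha|\le|\alpha|+\aleph_0<\mu$, so $L_\alpha$ is a direct summand of $P$ by induction. Proposition~\ref{chain} applies again.
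\end{proof}

Our main result now follows.

\begin{theorem}\label{main}
For every module $M$, the class $\Add(M)$ is covering if and only if it is closed under direct limits.
\end{theorem}

\begin{proof}
One implication is Theorem~\ref{enochs}. For the other, suppose that $\Add(M)$ is covering, and let $(M_i,\ f_{ji}\colon M_i\to M_j)$ be a direct system in $\Add(M)$. Set $P:=\bigoplus_iM_i\in\Add(M)$. For each index $j$, define $h_j\in\End(P)$ on the elements $x\in M_i$ by
$$h_j(x):=\begin{cases}x-f_{ji}(x)&\text{if } i\le j,\\ 0&\text{otherwise.}\end{cases}$$
If $i\le j\le k$ and $x\in M_i$, then
$$h_kh_j(x)=\bigl(x-f_{ki}(x)\bigr)-\bigl(f_{ji}(x)-f_{kj}f_{ji}(x)\bigr)=h_j(x).$$
So $h_kh_j=h_j$ whenever $j\le k$. Hence the $h_j$ are idempotent, and their images form a directed set of direct summands of $P$. Their union $H$ is a direct summand of $P$ by Corollary~\ref{directed}. As $H$ is the submodule generated by all the elements $x-f_{ji}(x)$, we get $\varinjlim M_i=P/H\in\Add(M)$.
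\end{proof}

Taking $M$ uniserial, we obtain the main theorem of \cite{FNP} in all three of its cases, as well as for the uniserial modules not considered there.

\begin{remark}
A submodule $\bigoplus_iN_i$ of $P$ is a {\em local direct summand} if all its finite subsums are direct summands of $P$. The module $M$ has a {\em perfect decomposition} if every local direct summand of a module in $\Add(M)$ is a direct summand \cite{AS}. By Corollary~\ref{directed}, this holds whenever $\Add(M)$ is covering. Conversely, a perfect decomposition of $M$ makes $\Add(M)$ closed under direct limits \cite[Theorem~1.4]{AS}. So the three conditions are equivalent in ZFC.
\end{remark}

\section{The case $I\subset K$}\label{s4}

{\em In this section, $U$ is a uniserial module with $I\subset K$.} Thus the non-units of $\End(U)$ are the non-surjective endomorphisms. They are closed under addition, so $\End(U)$ is local. Moreover, $U$ is isomorphic to a proper submodule of itself.

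In this case \cite[Theorem~3.4]{FNP} says more than the equivalence: it provides a uniserial module with no cover. We use the module constructed there, but replace the analysis of weakly generating sets by Lemma~\ref{split}. We need the following part of Azumaya's theorem \cite[Theorem~12.6]{AF}: if $\End(U)$ is local, then every non-zero module in $\Add(U)$ has a direct summand isomorphic to $U$.

\begin{proposition}\label{witness}
Some uniserial module $V$ has no $\Add(U)$-cover.
\end{proposition}

\begin{proof}
Every copy of $U$ is properly contained in another one. Build a continuous chain $U=U_0\subset U_1\subset\cdots$ of copies of $U$, going on as long as the unions at limit stages are isomorphic to $U$. For reasons of cardinality, the process stops at a limit ordinal $\lambda\le|U|^+$. Then $V:=\bigcup_{\alpha<\lambda}U_\alpha$ is uniserial and $V\not\cong U$.

Suppose that $p\colon C\to V$ is an $\Add(U)$-cover. The inclusion $j_0\colon U_0\to V$ factors through $p$, so $C\ne0$, and there is a split monomorphism $d\colon U\to C$. Set $f:=pd$.

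Assume first that $f$ is onto. Then $\ker f\ne0$, because $V\not\cong U$. We have $\ker(f+j_0)\cap\ker f=0$ and $(f+j_0)(U)+U_0=V$. As $U$ and $V$ are uniserial, $f+j_0$ is an isomorphism, a contradiction.

Hence $f(U)\subset U_\alpha$ for some $\alpha<\lambda$. Let $j\colon U\to V$ be a monomorphism with image $U_\alpha$. Then $f=js$ with $s\in\End(U)$ not onto, and $j=pe$ for some $e\colon U\to C$. Since $pd=pes$, Lemma~\ref{split} shows that $es$, and hence $s$, is a split monomorphism. But $U$ is non-zero and indecomposable, so $s$ is onto, again a contradiction.
\end{proof}

\section{Examples}\label{s5}

Proposition~\ref{chain} also names a module that fails to have a cover. The computation in the first example is essentially that of Bass \cite{B}.

\begin{example}\label{bass}
Let $U$ be any module with local endomorphism ring. Suppose that there are non-invertible $f_0,f_1,\ldots\in\End(U)$ and $u\in U$ with $f_n\cdots f_0(u)\ne0$ for all $n$. We show that $(U^{(\Lambda)})^{\N}$ has no $\Add(U)$-cover when $|\Lambda|>\max\{|U|,\aleph_0\}$.

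Let $P:=U^{(\N)}$, with canonical embeddings $\varepsilon_n$, and define a monomorphism $\varphi\colon P\to P$ by $\varphi\varepsilon_n=\varepsilon_n-\varepsilon_{n+1}f_n$. The submodule $L_n:=\bigoplus_{m<n}\varphi\varepsilon_m(U)$ has the complement $\bigoplus_{m\ge n}\varepsilon_m(U)$ in $P$, and $L_{n+1}/L_n\cong U$. If the cover existed, then $\varphi$ would have a left inverse $t$ by Proposition~\ref{chain}. The matrix entries $t_{n,m}\in\End(U)$ of $t$ satisfy $t_{n,m}-t_{n,m+1}f_m=\delta_{n,m}$, so that
$$t_{n,0}=(1+t_{n,n+1}f_n)f_{n-1}\cdots f_0\qquad(n\ge1).$$
The first factor is invertible. Hence $t_{n,0}(u)\ne0$ for every $n\ge1$, which is impossible because $t\varepsilon_0(u)$ has finite support.
\end{example}

\begin{example}
Let $\ell$ be a prime. The group $U:=\Q\oplus\Z(\ell^\infty)$ is an artinian uniserial right module over the opposite of its endomorphism ring \cite[Section~6]{FNP}, so the endomorphism ring of this module is local. Multiplication by $\ell$ is not injective, and none of its powers annihilates $(1,0)$. By Example~\ref{bass}, the module $(U^{(\aleph_1)})^{\N}$ has no $\Add(U)$-cover.
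\end{example}

\begin{thebibliography}{99}

\bibitem{AF} F.~W.~Anderson and K.~R.~Fuller, {\em Rings and Categories of Modules}, 2nd ed., Springer, New York, 1992.

\bibitem{A} L.~Angeleri H\"ugel, {\em Covers and envelopes via endoproperties of modules}, Proc. London Math. Soc. {\bf 86} (2003), 649--665.

\bibitem{AS} L.~Angeleri H\"ugel and M.~Saor\'\i n, {\em Modules with perfect decompositions}, Math. Scand. {\bf 98} (2006), 19--43.

\bibitem{B} H.~Bass, {\em Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. {\bf 95} (1960), 466--488.

\bibitem{BPS} S.~Bazzoni, L.~Positselski and J.~\v S\v tov\'\i\v cek, {\em Projective covers of flat contramodules}, arXiv:1911.11720.

\bibitem{C} S.~U.~Chase, {\em Direct products of modules}, Trans. Amer. Math. Soc. {\bf 97} (1960), 457--473.

\bibitem{CP} M.~Cort\'es-Izurdiaga and A.~Poveda, {\em Almost free modules, perfect decomposition and Enochs's conjecture}, arXiv:2407.20363.

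\bibitem{E} E.~E.~Enochs, {\em Injective and flat covers, envelopes and resolvents}, Israel J. Math. {\bf 39} (1981), 189--209.

\bibitem{FNP} A.~Facchini, Z.~Nazemian and P.~P\v r\'\i hoda, {\em Covering classes and uniserial modules}, arXiv:2001.03085.

\bibitem{GT} R.~G\"obel and J.~Trlifaj, {\em Approximations and Endomorphism Algebras of Modules}, Vol.~1, 2nd ed., De Gruyter, Berlin, 2012.

\bibitem{GG} J.~L.~G\'omez Pardo and P.~A.~Guil Asensio, {\em Big direct sums of copies of a module have well behaved indecomposable decompositions}, J. Algebra {\bf 232} (2000), 86--93.

\bibitem{I} T.~Iwamura, {\em A lemma on directed sets} (Japanese), Zenkoku Shijo Sugaku Danwakai {\bf 262} (1944), 107--111.

\bibitem{S} J.~\v Saroch, {\em Enochs' conjecture for small precovering classes of modules}, arXiv:2109.15016.

\bibitem{Z} C.~Zhang, {\em A counterexample to Enochs' conjecture under $V=L$}, arXiv:2609.25495.

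\end{thebibliography}
\end{document}
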